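\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Hamilton cycle packings in regular tripartite oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Braccio, Lada, Patel, Pehova and Skokan proved that regular tripartite tournaments have approximate Hamilton decompositions, and raised the problem of finding the degree threshold for this property among regular tripartite oriented graphs. We solve this problem in a strong form. There is a constant $C$ such that every $d$-regular tripartite oriented graph with classes of size $n$ and $d\ge n/2+C$ contains $d-1$ edge-disjoint Hamilton cycles. The number $d-1$ is optimal for every $d$ in this range, and the degree condition is optimal up to the value of $C$. We also show that short cycles are the only obstruction to a full decomposition, and we find the corresponding threshold for $r$-partite oriented graphs for every $r\ge2$.
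\end{abstract}

\section{Introduction}

A \emph{Hamilton decomposition} of a digraph is a partition of its edges into Hamilton cycles. Such a digraph must be \emph{$d$-regular} for some $d$, meaning that all indegrees and outdegrees equal $d$. By K\"onig's theorem, every $d$-regular digraph splits into $d$ spanning $1$-regular subgraphs, called \emph{$1$-factors}. The question is how many of these can be made connected.

K\"uhn and Osthus \cite{KO13} proved that all of them can when the digraph is a large robust outexpander of linear degree. This settled Kelly's conjecture for large regular tournaments, and it also covers large regular $r$-partite tournaments with $r\ge4$ \cite{KO14}. For bipartite tournaments, Liebenau and Pehova \cite{LP} made progress towards Jackson's conjecture, and Granet \cite{Granet} proved it for large order. The tripartite case behaves differently. K\"uhn and Osthus \cite{KO14} conjectured that regular tripartite tournaments have Hamilton decompositions, and Granet \cite{Granet} observed that this fails for the tournament $\mathcal T_\triangle$ obtained from the $n$-blow-up of a cyclic triangle by reversing one triangle.

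Di Braccio, Lada, Patel, Pehova and Skokan \cite[Theorem 1.1]{DLPPS} then showed that every regular tripartite tournament with classes of size $n$ has $(1-o(1))n$ edge-disjoint Hamilton cycles. These tournaments are $n$-regular. In their concluding remarks, they propose finding the degree threshold for approximate decompositions of tripartite oriented graphs that need not be tournaments. (An \emph{oriented graph} is a digraph without cycles of length two.) Our main result halves the degree in their theorem and replaces the error term by $1$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every $d$-regular tripartite oriented graph with classes of size $n$ and $d\ge n/2+C$ contains $d-1$ edge-disjoint Hamilton cycles. It has a Hamilton decomposition if and only if it decomposes into $1$-factors having no cycle of length at most five.
\end{theorem}

For even $n$, two disjoint $n/2$-blow-ups of a cyclic triangle form an $n/2$-regular example with no Hamilton cycle. So the degree condition is sharp up to $C$. The number $d-1$ is sharp for every $d\le n$ when $n\ge2$. Indeed, a $1$-factor of $\mathcal T_\triangle$ contains all or none of the reversed edges \cite[Fact 4.9]{DLPPS}. Decompose $\mathcal T_\triangle$ into $1$-factors and keep $d$ of them, including the one that contains the reversed triangle. The resulting $d$-regular graph has no Hamilton decomposition.

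Our second result applies to digraphs in general.

\begin{theorem}\label{thm:di}
For every $\mu\in(0,1]$ there is $C$ such that the following holds. Let $D$ be a $d$-regular digraph on $N$ vertices in which every vertex set $S$ spans at most $\mu|S|^2$ edges, and suppose that $d\ge\mu N/2+C$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ contains $d-C$ edge-disjoint Hamilton cycles;
\item $D$ has a Hamilton decomposition if and only if it decomposes into $1$-factors having no cycle shorter than $2/\mu$.
\end{enumerate}
\end{theorem}

For $r$-partite oriented graphs with classes of size $n$ we may take $\mu=(r-1)/(2r)$. The threshold for an approximate decomposition is therefore $(r-1)n/4$, with sharpness shown by two disjoint regular $r$-partite tournaments. For arbitrary oriented graphs we obtain the threshold $N/4$. This is the degree at which Lo, Patel and Y\i ld\i z \cite{LPY1,LPY2} found a single Hamilton cycle.

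\paragraph{Proof outline.}
We split the bipartite double cover of $D$ into a bounded number of well-connected blocks. Partitions of this kind appear in \cite{KLOS,LPY2}. The only obstruction comes from a bounded number of \emph{rare} edges between blocks, which may force a $1$-factor to contain a short cycle. For Theorem~\ref{thm:main} we show that a single $1$-factor can contain all the forced cycles.

When no cycle is forced, we construct a Hamilton decomposition. We divide the $d$ cycles to be found into groups. Each group receives an absorber on a small vertex set, which can merge any cycles that pass through it. The other edges are shared among the groups and then split into acyclic subgraphs. K\"onig's theorem decomposes these subgraphs, and acyclicity forces every resulting cycle through the absorber.

Several ingredients are borrowed. Merging cycles by switches on $K_{2,2}$, with $K_{2,3}$ to correct parity, is due to K\"uhn and Osthus \cite[Section 10]{KO13}. Our absorber also resembles the Hamilton routers of Bowtell, Montgomery, M\"uyesser and Pokrovskiy (see \cite[Section 11.1]{LA}), except that it serves many cycles at once. Finding small dense subgraphs through several random partitions comes from \cite{FLS} and is used in \cite{DLPPS}. Random layerings go back to Alon's work on linear arboricity \cite{Alon}, and we contract matchings as in \cite{Granet,DLPPS}.

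\paragraph{Organization.}
Section~\ref{sec:prelim} contains notation and tools. We prove Theorem~\ref{thm:di} in Section~\ref{sec:di} and Theorem~\ref{thm:main} in Section~\ref{sec:ori}. Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Digraphs have no loops or parallel edges, and their paths and cycles are directed. The edge $uv$ has \emph{tail} $u$ and \emph{head} $v$. The \emph{double cover} $\widehat D$ of $D$ is the bipartite graph with two \emph{copies} $v^+,v^-$ of each vertex $v$, and an edge $u^+v^-$ for each edge $uv$ of $D$. We call $v^+$ a tail and $v^-$ a head. The $1$-factors of $D$ are the perfect matchings of $\widehat D$. Constants in a hierarchy $a\ll b$ are chosen from right to left.

We say that $u$ is \emph{$\lambda$-linked to $v$ at scale $z$} if, for some $2\le\ell\le1/\lambda$, there are at least $\lambda z^{\ell-1}$ paths of length $\ell$ from $u$ to $v$. The scale is $N$ unless stated otherwise.

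\begin{fact}\label{f:robust}
Consider a digraph on at most $z$ vertices, or a bipartite graph with classes of size at most $z$, and a family of at least $\lambda z^{\ell-1}$ paths of length $\ell$ from $u$ to $v$, where $2\le\ell\le1/\lambda$. Delete at most $\lambda^2z/4$ other vertices, and a subgraph whose (in- and out)degrees are at most $\lambda^2z/4$. Then at least $\lambda z^{\ell-1}/2$ of the paths survive.
\end{fact}
\begin{proof}
Every edge of such a path has an end in its interior. So each of the fewer than $2\ell$ positions of an edge or an interior vertex accounts for at most $\lambda^2z^{\ell-1}/4$ destroyed paths.
\end{proof}

\subsection{Probability}

We use the inequalities of Chernoff and McDiarmid \cite{McD}. The latter says that if changing the $i$th of a family of independent variables changes a function by at most $c_i$, then the function deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/\sum c_i^2)$.

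We often count the paths of bounded length $\ell$ from $u$ to $v$ with some property that depends on independent variables attached to their vertices and edges. Given the variables at $u$ and $v$, we have $\sum c_i^2=O(N^{2\ell-3})$. So with high probability all such counts are within $o(N^{\ell-1})$ of their conditional means.

\begin{lemma}\label{l:alloc}
Let $\theta n\ge1$ and $6\theta^{1/12}\le p\le1$. Suppose that each of $n$ objects is put into a random box $j\in[J]$ and receives a random set of \emph{allowed} boxes, as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Its box is uniformly distributed. For $j\ne j'$, it lies in $j$ and is allowed in $j'$ with probability at least $p$.
\item Its outcome is pairwise independent of the outcomes of all but at most $\theta n$ objects.
\end{enumerate}
Mark each object independently with probability $\theta^{1/4}$. With probability at least $1-J^2\theta^{1/3}$ the following holds. After any $\theta n$ or fewer objects have been deleted or moved, any prescribed box sizes $n/J\pm\theta^{1/3}n$ with the correct sum can be attained by moving other, marked objects to allowed boxes.
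\end{lemma}
\begin{proof}
Consider the size of each box and, for $j\neq j'$, the number of marked objects in $j$ that are allowed in $j'$. These $J^2$ variables have variance at most $\theta n^2$. By Chebyshev's inequality, all are within $\theta^{1/3}n$ of their means with the stated probability. After the changes, each box has a surplus of at most $3\theta^{1/3}n$. For each $j'$, it also has at least $4\theta^{1/3}n$ untouched marked objects allowed in $j'$. Move these greedily from boxes with a surplus to boxes with a deficit.
\end{proof}

\subsection{Matchings}

Ore's theorem \cite{Ore} says that a bipartite graph with classes $P,Q$ of equal size has an $h$-regular spanning subgraph if and only if $e(S,Q\sm S')\ge h(|S|-|S'|)$ for all $S\subseteq P$ and $S'\subseteq Q$.

A digraph on $z$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, whenever $\tau z\le|S|\le(1-\tau)z$, at least $|S|+\nu z$ vertices have at least $\nu z$ inneighbours in $S$.

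\begin{theorem}[{\cite[Theorem 16]{KOT}}]\label{t:KOT}
Let $1/z\ll\nu\le\tau\ll\lambda<1$. Every robust $(\nu,\tau)$-outexpander on $z$ vertices whose in- and outdegrees are at least $\lambda z$ has a Hamilton cycle.
\end{theorem}

\begin{lemma}\label{l:match}
Let $1/z\ll\eta\ll\lambda$. Let $\Gamma$ be a bipartite graph with classes $P,Q$ of size $z$ and maximum degree $\Delta\le e(\Gamma)/z+\eta z$, in which any two vertices are $\lambda$-linked at scale $z$. For every bijection $\pi\colon Q\to P$, there is a perfect matching of $\Gamma$ that forms a single cycle together with the pairs $w\pi(w)$.
\end{lemma}
\begin{proof}
Take $\eta\ll\nu\ll\tau\ll\lambda$. Form a digraph on $P$ by replacing each edge $uw$, where $u\in P$, with $u\pi(w)$ and discarding loops. Its in- and outdegrees are at least $\lambda z-1$. By Theorem~\ref{t:KOT}, it suffices to show that it is a robust $(\nu,\tau)$-outexpander.

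Let $S\subseteq P$ with $\tau z\le|S|\le(1-\tau)z$, and let $S'$ be the set of vertices of $Q$ with at least $2\nu z$ neighbours in $S$. Suppose that $|S'|<|S|+\nu z$. We have $e(S,Q\sm S')\le2\nu z^2$ and $e(S,Q)\ge\Delta|S|-\eta z^2$. Hence $e(P\sm S,S')\le(3\nu+\eta)z^2$, and at most $6\nu z^2$ edges leave $S\cup S'$.

On the other hand, for some $\ell\le1/\lambda$ there are at least $\tau\lambda^2z^{\ell+1}/2$ paths of length $\ell$ from $S$ to $P\sm S$. An edge lies in at most $2\ell z^{\ell-1}$ of them. So at least $\tau\lambda^3z^2/4$ edges leave $S\cup S'$, a contradiction.
\end{proof}

\section{The directed case}\label{sec:di}

Throughout this section $D$ is a $d$-regular digraph on a set $V$ of $N$ vertices, and $d\ge\alpha N$. For Theorem~\ref{thm:di} we take $\alpha=\mu/2$. Since $N>d\ge C$, we may assume that $N$ is large.

\subsection{The structure of dense regular digraphs}

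Suppose that $V(\widehat D)$ is partitioned into \emph{blocks} $1,\dots,k$. We identify a block with the subgraph that it induces. Let $t(v)$ and $h(v)$ be the blocks containing $v^+$ and $v^-$, and put $T_a=t^{-1}(a)$ and $H_a=h^{-1}(a)$. The \emph{type} of an edge $uv$ is $(t(u),h(v))$. The edge, and its type, are \emph{internal} if $t(u)=h(v)$, and \emph{crossing} otherwise. The internal edges form a digraph $D^\circ$.

Suppose also that the blocks are grouped into \emph{clusters}. A vertex $v$ is a \emph{pure} vertex of a cluster if this cluster contains both $t(v)$ and $h(v)$. If there is no such cluster, $v$ is \emph{mixed}.

\begin{defn}
The blocks and clusters form a \emph{$(\gamma,\eps,B)$-frame} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item We have $k\le2/\alpha$ and $|T_a|,|H_a|\ge\alpha N/2$ for all $a$. At most $\eps N^2$ edges are crossing.
\item Any two vertices of a block are $\gamma$-linked in that block.
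\item If $u\ne v$ and $t(u),h(v)$ lie in the same cluster, then $u$ is $\gamma$-linked to $v$ in $D^\circ$.
\item The pure vertices of each cluster span at least $\gamma N^2$ internal edges.
\item There are at most two clusters. If there are two, they can be ordered so that there are either $B$ vertices $v$ with $h(v)$ in the first and $t(v)$ in the second, or $BN$ edges of one type from pure vertices of the first to pure vertices of the second. We call these vertices or edges \emph{bridges}.
\end{enumerate}
\end{defn}

By (F2), all in- and outdegrees of $D^\circ$ are at least $\gamma N$. By (F1) and regularity, $\big||T_a|-|H_a|\big|\le\eps N/\alpha$.

\begin{lemma}\label{l:frame}
Given $\mu$ and a function $f\colon(0,1]\to(0,1]$, there is a finite set of pairs $(\gamma,\eps)$ with $\eps\le f(\gamma)$ such that the following holds. For every $B$, if $C$ is large enough, then every $D$ as in Theorem~\ref{thm:di} has a $(\gamma,\eps,B)$-frame for one of these pairs.
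\end{lemma}
\begin{proof}
Choose $\eps_1\ll\eps_2\ll\dots\ll\eps_{\lfloor2/\alpha\rfloor+1}\ll\alpha$. Suppose that $S\subseteq V(\widehat D)$ has size at least $\alpha^2N/4$ and that at most $\eps_iN^2$ edges leave it. Then some vertex has at least $3d/4$ neighbours in $S$, and the numbers of tails and heads in $S$ differ by at most $\eps_iN/\alpha$. So $S$ has at least $2d/3$ of each.

Let $k$ be maximal such that $V(\widehat D)$ has a partition into $k$ sets of size at least $\alpha N$ with at most $\eps_kN^2$ crossing edges. Choose one with the fewest crossing edges. Put $\eps=\eps_k$ and take $\eps\ll\gamma\ll\lambda\ll\eps_{k+1}$, with these constants depending only on $k$, $\mu$ and $f$. Then (F1) holds.

Each block has at least $4d/3$ vertices, so minimality implies that every vertex has at least $d/k\ge\alpha^2N/2$ neighbours in its block. Suppose that a block is split into two sets with at most $10\lambda N^2$ edges between them. By maximality of $k$, one of the sets has size less than $\alpha^2N/4$. Each of its vertices then has at least $\alpha^2N/4$ neighbours in the other, so
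\begin{equation}\label{e:split}
\text{one of the two sets has size at most }40\lambda N/\alpha^2.
\end{equation}

Next, let $u$ be a vertex of any digraph on at most $2N$ vertices. We claim that there is a set $S\supseteq N^+(u)$, left by at most $4\lambda N^2$ edges, such that $u$ is $\gamma$-linked to every $v\ne u$ with at least $\lambda N$ inneighbours in $S$. Start with $S_1=N^+(u)$, and obtain $S_{i+1}$ by adding to $S_i$ all vertices with at least $\lambda N$ inneighbours in $S_i$. Let $S=S_i$ for the first $i$ with $|S_{i+1}\sm S_i|<\lambda N$. Then $i\le2/\lambda+1$, and at most $4\lambda N^2$ edges leave $S$. Give a walk of length $\ell$ the weight $N^{1-\ell}$. By induction, the walks of length at most $j$ from $u$ to any vertex of $S_j$ have total weight at least $\lambda^{j-1}$. So the walks of lengths $2,\dots,i+1$ from $u$ to $v$ have weight at least $\lambda^i$. Those that are not paths have weight $O(1/N)$, which proves the claim.

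Apply the claim to a block, regarded as a symmetric digraph. By \eqref{e:split}, $S$ contains all but $40\lambda N/\alpha^2$ of its vertices. This gives (F2).

Join blocks $a$ and $b$ if $|H_a\cap T_b|\ge\alpha^4N/1000$, and let the clusters be the components of the resulting undirected graph. At most $\alpha^2N/250$ vertices are mixed, and each block has at least $\alpha^2N^2/2$ edges. So (F4) holds.

For (F3), apply the claim to $u$ in $D^\circ$. At most $5\lambda N^2$ edges of $D$ leave $S$, and equally many enter it. By \eqref{e:split}, in each block either all but at most $40\lambda N/\alpha^2$ vertices are copies of members of $S$, or at most that many are. The first alternative holds for $t(u)$, and joined blocks satisfy the same alternative. So it holds for $h(v)$, and (F3) follows.

Finally, let $S$ be the set of vertices $v$ with $t(v)$ in a given cluster. Every edge leaving $S$ is crossing or has a mixed head. Hence $0.9d|S|\le e(S)\le\mu|S|^2$, so $|S|\ge0.45N$ and there are at most two clusters. If there are two, choose $|S|\le N/2$. Then
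\[
e(S,V\sm S)\ge|S|(d-\mu|S|)\ge0.45CN.
\]
If at least $C/10$ vertices are mixed, half of them serve as bridges. Otherwise at least $CN/4$ of these edges have pure ends, and at least $CN/(4k^2)$ of those have the same type.
\end{proof}

\subsection{Decompositions of digraphs with a frame}

\begin{defn}
Let $1\le m<M$. A digraph with given blocks is \emph{$(m,M)$-separated} if its types can be divided into \emph{rare} types, with at most $m$ edges in total, and \emph{common} types, with at least $M$ edges each. Edges are called rare or common according to their type.

Join blocks $a,b$ whenever $(a,b)$ is common. The union of the blocks in a component of this undirected graph is a \emph{node}. The \emph{quotient} $R$ is the directed multigraph on the nodes in which each rare edge $uv$ is an arc from the node containing $u^+$ to the node containing $v^-$. A cycle of $R$, possibly a loop, is \emph{bad} if its arcs, viewed as edges of the digraph, contain a cycle. Otherwise it is \emph{good}.
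\end{defn}

The aim of this subsection is the following lemma.

\begin{lemma}\label{l:dec}
Let $1/N\ll1/B\ll1/M\ll\eps,1/m$ and $\eps\ll\gamma,\alpha$. Suppose that $D$ has a $(\gamma,\eps,B)$-frame, that it is $(m,M)$-separated, and that its quotient decomposes into good cycles. Then $D$ has a Hamilton decomposition.
\end{lemma}

For a set $F$ of edges, define $\partial F\in\mathbb Z^k$ by letting $(\partial F)_a$ be the number of edges of $F$ with tail in $T_a$ minus the number with head in $H_a$. Internal edges do not contribute. An $s$-regular spanning subgraph $F$ of $D$ satisfies $\partial F=(s/d)\partial E(D)$, so crossing edges must be shared out exactly. The next fact provides suitable numbers.

\begin{fact}\label{f:target}
Let $E$ consist of at most $m$ rare edges, partitioned into cycles of $R$, and $n_\tau$ edges of each common crossing type $\tau$. Suppose that $\partial E\in s\mathbb Z^k$ and $s=s_1+\dots+s_J$. Distribute the cycles among $J$ boxes in any way. Then there are integers $n_\tau^j=(s_j/s)n_\tau\pm O_k(Jm)$ with $\sum_jn_\tau^j=n_\tau$ such that adding $n_\tau^j$ edges of each type $\tau$ to box $j$ gives it $\partial$-value $(s_j/s)\partial E$.
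\end{fact}
\begin{proof}
For $j<J$, start with $\lfloor(s_j/s)n_\tau\rfloor$. The error in the $\partial$-value is an integer vector of size $O_k(m)$, whose entries sum to zero over the blocks of each node. Correct it by an integer flow on a spanning tree of common types in each node. Give the remainder to box $J$.
\end{proof}

\subsubsection{Correcting degrees}

In an edge-coloured graph, $d_j(v)$ denotes the number of edges of colour $j$ at $v$.

\begin{lemma}\label{l:repair}
Let $0<\rho\le1$ and $1/N\le\eta\le\rho^5/10^4$. Consider an edge-coloured bipartite graph with classes $P,Q$ of size at most $N$. Each $v\in P$ has a list $L(v)$ containing the colours at $v$, and integer demands $f(v,j)$ that vanish for $j\notin L(v)$. Put $\delta(v,j)=d_j(v)-f(v,j)$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_j\delta(v,j)=0$ and $\sum_j|\delta(v,j)|\le\eta N$ for each $v$, and $\sum_v\delta(v,j)=0$ for each $j$;
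\item any three colours lie together in at least $\rho N$ lists;
\item for distinct $v,u\in P$ and distinct $j,j'\in L(v)\cap L(u)$, the vertex $v$ is $\rho$-linked to $u$ by paths coloured $j,j',\dots,j,j'$.
\end{enumerate}
Then we can meet all demands by recolouring at most $\rho^2N/10$ edges at each vertex, without changing $d_j(w)$ for any $w\in Q$ and any $j$.
\end{lemma}
\begin{proof}
While $\delta\ne0$, choose $v,w,j,j',j''$ with $\delta(v,j),\delta(w,j'')>0$ and $\delta(v,j'),\delta(w,j)<0$. Choose a \emph{hub} $u\notin\{v,w\}$ whose list contains $j,j',j''$. Exchange the colours on a path from $v$ to $u$ coloured $j,j',\dots,j,j'$. Then do the same on a path from $w$ to $u$ coloured $j'',j,\dots,j'',j$.

The total error at each of $v,w$ falls by $2$. At $u$ the net effect is to replace one $j'$ by $j''$, so its error rises by at most $2$. No other colour degree changes, and the sums in (a) that were zero remain zero. Thus there are at most $\eta N^2/2$ steps.

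It remains to find the hubs and paths. Put $\sigma=\rho^2/100$, and call a vertex \emph{busy} once it has been a hub or an interior vertex in $\sigma N$ steps. We avoid busy vertices in these roles, and we avoid edges that have been recoloured. At most $\eta N/(\rho\sigma)\le\sigma N$ vertices are ever busy. A vertex plays the role of $v$ or $w$ at most $\eta N/2+\sigma N+1$ times, so at most $7\sigma N$ of its edges are recoloured. Hence (b), (c) and Fact~\ref{f:robust} always provide the required choices.
\end{proof}

\subsubsection{Decompositions into linear forests}

\begin{lemma}\label{l:forest}
Let $1/N\ll1/M\ll c,1/k,1/m$. Let $\Gamma$ be a digraph on at most $N$ vertices, with $k$ given blocks and a vertex partition $Y\cup W\cup X$. Suppose that the following hold.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item Every edge is a \emph{source edge} from $Y$ to $W$, a \emph{middle edge} inside $W$, or a \emph{sink edge} from $W$ to $X$. Vertices of $Y\cup W$ have outdegree $s$, and vertices of $W\cup X$ have indegree $s$.
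\item Source and sink edges are internal, and each vertex of $W$ meets at least $cN$ of each kind. For each $a$, any two vertices of $X\cap H_a$ are $c$-linked in the undirected graph of sink edges. The same holds for $Y\cap T_a$ and source edges.
\item $\Gamma[W]$ is $(m,M)$-separated, its internal types are common, and its quotient decomposes into good cycles.
\end{enumerate}
Then $\Gamma$ decomposes into $s$ spanning linear forests, each consisting of paths from $Y$ to $X$.
\end{lemma}
\begin{proof}
Choose an integer $\ell$ with $1/\ell\ll c$, and a multiple $J$ of $\ell$ with $1/J\ll1/\ell,1/k,1/m$. Put $\theta=e^{-J/(2\ell^2)}$. Thus $\theta$ is much smaller than any of the powers of $1/J$ that occur below, and we may assume $1/M\ll\theta$. Write $s=s_1+\dots+s_J$ with the summands as equal as possible.

We shall split $\Gamma$ into acyclic subgraphs $\Gamma_1,\dots,\Gamma_J$, where $\Gamma_j$ satisfies (L1) with $s_j$ in place of $s$. This suffices. Indeed, K\"onig's theorem splits $\Gamma_j$ into $s_j$ perfect matchings between the tails of $Y\cup W$ and the heads of $W\cup X$. Each is acyclic in $\Gamma$, and so is a forest of the required kind.

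\paragraph{Step 1: Random layers.}
Let $n_\tau$ be the number of middle edges of type $\tau$. Let $U_0$ consist of the ends of the rare edges and the vertices meeting more than $\theta n_\tau/2$ middle edges of some common type $\tau$. Then $|U_0|\le2m+4k^2/\theta$. Give every $v\in U_0$ the label $\psi(v)=(2,\dots,2)\in[\ell]^J$. Independently for every other $v\in W$, choose $\psi(v)$ uniformly among the vectors in $[\ell]^J$ in which each value occurs $J/\ell$ times.

For each box $j\in[J]$, order $W$ by increasing $\psi_j$. Break ties by opposite orders in boxes $1$ and $2$. Give each good cycle from (L3) a further box of its own, and break ties there so that all its edges point forwards. This is possible because their ends lie in $U_0$ and they contain no cycle of $\Gamma$.

A common middle edge $vw$ is \emph{eligible} for $j$ if $\psi_j(w)=\psi_j(v)+1$. It is \emph{stray} if it is eligible for no box. An edge with exactly one end in $U_0$ is never stray. If neither end is in $U_0$, then, given the label of one end, it is stray with probability at most $(1-1/\ell)^{J/\ell}\le\theta^2$. The two labels of a stray edge have the same sum. So it points forwards in some box, which can be taken to be $1$ or $2$ if the labels are equal.

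Allow a stray edge in every box, and any other common middle edge in its eligible boxes. Put each into a uniformly random allowed box, and mark it with probability $\theta^{1/4}$. Write $d_j^\pm(v)$ for the degrees in box $j$. With positive probability, all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every common type $\tau$, the conclusion of Lemma~\ref{l:alloc} holds, and at most $\theta n_\tau$ edges of type $\tau$ are stray.
\item Each vertex meets at most $\theta N$ stray edges and at most $3\theta^{1/4}N$ marked edges.
\item Each vertex has at most $(s-0.8cN)/J$ non-stray outedges in each box, and likewise for inedges.
\item For each $x\in X$, the $J$ numbers $\sum_{v\in N^-(x)}d_j^+(v)/d^+(v,X)$ differ by $o(N)$. The symmetric statement holds for $Y$.
\end{enumerate}

For (i), the box of an edge is uniform by symmetry, and we may take $p=1/(4\ell^4J)$. Two edges are independent unless they share an end outside $U_0$. The expected number of stray edges of type $\tau$ is at most $\theta^2n_\tau+|U_0|^2\le2\theta^2n_\tau$. So (i) fails with probability at most $k^2(J^2\theta^{1/3}+2\theta)$.

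The other statements hold with high probability. Chernoff's inequality gives (ii). For (iii), fix $\psi(v)$ and consider an outneighbour $w\notin U_0$. The distribution of $\psi(w)$ is invariant under permutations of both coordinates and values. Hence all boxes $j$ with $\psi_j(v)<\ell$ are equally likely to receive $vw$ as a non-stray edge, and this probability is at most $1/((1-1/\ell)J)$. As $v$ has at most $s-cN$ middle outedges, Chernoff's inequality gives (iii). Inedges are symmetric. In (iv) the $J$ means are equal. One label changes each sum by $O(1)$, and the random choice at one edge changes it by $O(1/N)$. So McDiarmid's inequality applies.

\paragraph{Step 2: The middle edges.}
There are $s(|T_a\cap W|-|H_a\cap X|)$ middle edges with tail in $T_a$, and $s(|H_a\cap W|-|T_a\cap Y|)$ with head in $H_a$. We arrange that box $j$ has exactly an $s_j/s$ share of each of these $2k$ totals. Fact~\ref{f:target} prescribes the numbers for the crossing types. The tail totals then prescribe $(s_j/s)n_{(a,a)}\pm O_k(Jm)$ edges of type $(a,a)$. The head totals are correct because the $\partial$-value is.

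Move each stray edge to a box in which it points forwards, and use (i) to attain the prescribed numbers. Add the rare edges to their boxes. Now all edges point forwards, so every box is acyclic. By (ii), each degree has changed by at most $4\theta^{1/4}N$. For the new degrees, (iii) gives
\[
b_j(v):=s_j-d_j^+(v)\ge cN/(2J).
\]
Moreover,
\begin{equation}\label{e:sums}
\sum_jb_j(v)=d^+(v,X)\qquad\text{and}\qquad\sum_{v\in T_a\cap W}b_j(v)=s_j|H_a\cap X|.
\end{equation}

\paragraph{Step 3: The sink and source edges.}
Independently for each $v\in W$, colour its sink edges uniformly at random subject to using colour $j$ exactly $b_j(v)$ times. The expected degree of $x\in X$ in colour $j$ is $\sum_{v\in N^-(x)}b_j(v)/d^+(v,X)$. These expectations sum to $s$, and by (iv) they differ by $O(\theta^{1/4}N/c)$. So with high probability every such degree is $s_j\pm O(\theta^{1/4}N/c)$.

Two specified sink edges at $v$ receive two specified distinct colours with probability at least $(c/(2J))^2$. Put $\rho=(c/2)(c/(2J))^{1/c}$. By (L2), with high probability condition (c) of Lemma~\ref{l:repair} holds for $P=H_a\cap X$ and $Q=T_a\cap W$, with every list equal to $[J]$. Condition (b) holds as $|P|\ge cN$. By \eqref{e:sums}, condition (a) holds for the demands $s_j$ with $\eta=O(J\theta^{1/4}/c)\le\rho^5/10^4$.

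The lemma, applied to each block, distributes the sink edges as required. Source edges are treated symmetrically. Neither kind of edge lies on a cycle, so the resulting graphs $\Gamma_j$ are acyclic.
\end{proof}

\subsubsection{The absorber}

A \emph{switch} between colours $i$ and $i'$ consists of edges $uw,u'w'$ of colour $i$ and edges $uw',u'w$ of colour $i'$. \emph{Toggling} it exchanges the two colours on these edges. A \emph{parity switch} consists of edges $uw_i$ and $u'w_{i+1}$ of colour $i$ for $i=1,2,3$, where $w_4=w_1$. Toggling it exchanges the colours of $uw_i$ and $u'w_i$ for each $i$.

In each colour involved, either operation exchanges the successors of $u$ and $u'$. In a $1$-factor this merges two cycles if $u,u'$ lie on different cycles, and splits a cycle into two otherwise.

Let $X,Y\subseteq Z$ be disjoint sets of equal size, let $x_1,\dots,x_5\in X$ be distinct, and let $s\ge3$. An \emph{$(X,Y,Z)$-absorber} consists of edge-disjoint linear forests $F_1,\dots,F_s$, each made of paths from $X$ to $Y$ that cover $Z$, with one path starting at each vertex of $X$. We regard the indices as colours modulo $s$. The absorber contains a parity switch and, for every $i$ and every $x\in X$, a switch $\sigma_{i,x}$ between colours $i$ and $i+1$. Switches sharing a colour are vertex-disjoint, and the following hold in each $F_i$.
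\begin{enumerate}[label=(A\arabic*)]
\item For each $x\in X$, the first switch edge on the path from $x$ belongs to $\sigma_{i,x}$.
\item The other edge of colour $i$ in each $\sigma_{i,x}$ lies on the path from $x_1$.
\item The paths from $x_2$ and $x_3$ each contain one edge of every $\sigma_{i-1,x}$, and visit these switches in the same order.
\item If $i\in\{1,2,3\}$, the paths from $x_4$ and $x_5$ each contain one edge of the parity switch.
\end{enumerate}

\begin{lemma}\label{l:absorb}
Let $\Phi_1,\dots,\Phi_s$ be edge-disjoint $1$-factors with $F_i\subseteq\Phi_i$, all of whose cycles meet $X$. Then their union has a Hamilton decomposition.
\end{lemma}
\begin{proof}
Let $c_i$ be the number of cycles of $\Phi_i$. In colour $i$, toggling the parity switch or some of the $\sigma_{i-1,x}$ only exchanges final segments of paths from $X$ to $Y$. It therefore preserves (A1)--(A4) in that colour, and every cycle still meets $X$. The parity switch changes $\sum_ic_i$ by an odd number, so we may assume that $\sum_i(c_i-1)$ is even.

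Consider colour $i$ alone, and let $p\in\{0,1\}$. Toggle $p$ of the switches $\sigma_{i-1,x}$. Let $A_i(p)$ contain one vertex of $X$ from each resulting cycle that misses $x_1$. Then $|A_i(p)|\equiv c_i-1+p\pmod2$. By (A1) and (A2), toggling $\sigma_{i,x}$ for all $x\in A_i(p)$ merges these cycles, one at a time, into the cycle through $x_1$.

The same set $A_i(p)$ gives a Hamilton cycle whenever the number of toggled switches $\sigma_{i-1,x}$ is congruent to $p$ modulo $2$. To see this, consider the two segments in (A3) running from the first to the last of these switches. Toggling replaces them by two paths covering the same vertices, and the pairing of their ends depends only on that parity.

Put $p_0=0$ and $p_i\equiv p_{i-1}+c_i-1\pmod2$. Then $p_s=p_0$ and $|A_i(p_{i-1})|\equiv p_i$. Toggling $\sigma_{i,x}$ for all $i$ and all $x\in A_i(p_{i-1})$ thus makes every colour a Hamilton cycle.
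\end{proof}

\subsubsection{Putting everything together}

\begin{proof}[Proof of Lemma~\ref{l:dec}]
Choose constants, with $q$ and $r$ integers, such that
\[
\eps\ll c\ll\xi\ll\zeta\ll1/q\ll1/r\ll\gamma,\alpha.
\]
The \emph{groups} are the $K=rq$ pairs $g=(i,j)\in[r]\times[q]$. Write $d=\sum_gs_g$ with $s_g=d/K\pm1$. We shall split $D$ into spanning $s_g$-regular subgraphs, each consisting of an absorber and a digraph to which Lemma~\ref{l:forest} applies.

\paragraph{Step 1: Random sets.}
Let $U_0$ consist of the ends of the rare edges and the vertices meeting more than a $\xi/2$ proportion of the edges of some common crossing type. Then $|U_0|\le2m+4k^2/\xi$. Give every other vertex $v$ an independent uniform label $z(v)\in[q]^r$. For $g=(i,j)$, put
\[
Z_g=\{v\notin U_0:z_i(v)=j\}\qquad\text{and}\qquad W_g=V\sm Z_g.
\]
An edge is \emph{allowed} in $g$ if both its ends lie in $W_g$. It is \emph{reserved} for $g$ if $g$ is the only group such that $Z_g$ contains both its ends. An edge reserved for no group is \emph{free}.

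Make the following further independent choices. For each $g$, put each vertex of $Z_g$ into $X_g^0$ or $Y_g^0$, with probability $\xi$ each, or into neither. Give each internal edge at most one of the $2K$ \emph{tags} $(g,\mathrm{sink})$ and $(g,\mathrm{source})$, each with probability $\alpha/(4K)$. Assign each common crossing edge to a uniformly random allowed group, and mark it with probability $\xi^{1/4}$. With positive probability the following hold for all $g$.
\begin{enumerate}[label=(R\arabic*)]
\item The sets $T_a$, $H_a$ and all in- and outneighbourhoods in $D^\circ$ are split evenly among the labels, up to $o(N)$. Each of $X_g^0,Y_g^0$ has size at most $\xi N$ and contains at least five vertices of every $T_a$ and every $H_a$.
\item Properties (F2)--(F4) hold for the vertices of $Z_g$ and the edges reserved for $g$, with $\gamma/3$ and $|Z_g|$ in place of $\gamma$ and $N$.
\item Consider the free edges tagged $(g,\mathrm{sink})$. Every vertex is the head of at most $s_g$ of them, and every vertex of $W_g$ sends at least $cN$ of them to $X_g^0$. Any two vertices of $Z_g\cap H_a$ are $c$-linked by undirected paths of such edges whose tails lie in $W_g$ and whose interior heads lie in $X_g^0$. The symmetric statements hold for $(g,\mathrm{source})$ and $Y_g^0$.
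\item If there are two clusters, then $Z_g\sm(X_g^0\cup Y_g^0)$ contains three bridge vertices or $20N$ bridge edges reserved for $g$, according to the alternative in (F5).
\item The conclusion of Lemma~\ref{l:alloc}, with $\theta=\xi$, holds for every common crossing type. Each vertex has at most $(d-\gamma N/2)/K$ crossing outedges in group $g$, and likewise for inedges. It meets at most $3\xi^{1/4}N$ marked edges.
\end{enumerate}

Indeed, (R1)--(R3) hold with high probability by concentration. For (R2), a path of length $\ell\le1/\gamma$ between vertices of $Z_g$ has all its edges reserved for $g$ with probability at least $(1-\ell r/q)q^{1-\ell}$. For (R3), the corresponding probability is at least $(\alpha\xi/(8Kq))^\ell$. In both cases we ignore the $O(N^{\ell-2})$ paths that meet $U_0$ or use both copies of a vertex.

At least half of the bridges avoid $U_0$. If they are edges, each has the property in (R4) with probability at least $1/(2q^2)$, independently of all but $4N$ others. If they are vertices, these events are independent. As $B$ is large, Chebyshev's inequality gives (R4) with probability at least $0.9$.

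For (R5), apply Lemma~\ref{l:alloc} with $p=1/(2K)$. The group of an edge is uniform by symmetry, and two edges are independent unless they share an end outside $U_0$. The degree bounds follow from Chernoff's inequality, since crossing in- and outdegrees are at most $d-\gamma N$ and every edge is allowed in at least $(1-2/q)K$ groups. So (R5) also holds with probability at least $0.9$.

\paragraph{Step 2: Sources and sinks.}
Group $g$ will have $s_g$ colours. If there are two clusters, use (R4) to choose three vertex-disjoint bridges for each colour. Bridge edges are chosen greedily and are all distinct. Let $\beta$ be the $\partial$-value of three bridge edges, or $0$ if no bridge edges are used. It is the same for every colour of every group.

Enlarge $X_g^0,Y_g^0$ to disjoint sets $X_g,Y_g\subseteq Z_g$, avoiding the bridges chosen for $g$, such that
\begin{equation}\label{e:bal}
|T_a\cap(Z_g\sm Y_g)|-|H_a\cap(Z_g\sm X_g)|=\beta_a\qquad\text{for all }a.
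\end{equation}
For each $a$, this is done by adding vertices of $T_a$ to $Y_g$ or vertices of $H_a$ to $X_g$. At most $3\xi N$ vertices are needed. Summing \eqref{e:bal} gives $|X_g|=|Y_g|\le4\xi N$.

The \emph{sink edges} of $g$ are the free edges tagged $(g,\mathrm{sink})$ from $W_g$ to $X_g$, together with further edges that bring the indegree of each $x\in X_g$ up to $s_g$. Define \emph{source edges} symmetrically. We take the further edges to be distinct free internal edges whose other end lies in $W_g$ and outside all the sets $X_{g'}\cup Y_{g'}$. There are enough of them, because only $O(rN/q)$ of the at least $\gamma N$ internal inedges of $x$ are excluded. These edge sets are pairwise disjoint, and by (R3) they satisfy (L2).

\paragraph{Step 3: The absorbers.}
Fix $g$. We build an $(X_g,Y_g,Z_g)$-absorber with $s_g$ colours from the chosen bridges and the internal edges reserved for $g$. At all times, the edges already used have in- and outdegrees at most $s_g\le2|Z_g|/r$.

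First choose all the switches, outside $X_g\cup Y_g$ and away from the bridges of their colours. Place $\sigma_{i,x}$ on pure vertices of the cluster containing $t(x)$, and the parity switch on pure vertices of the first cluster. For each choice, $O(\xi N)$ vertices are forbidden. By (R2), at least $\gamma|Z_g|^2/4$ suitable edges remain. By the K\H{o}v\'ari--S\'os--Tur\'an theorem, they contain a complete bipartite graph with two tails and three heads.

Choose $x_1,\dots,x_5\in X_g$ with $t(x_j)$ in the first cluster. Now treat the colours in turn. For colour $i$, join the vertices of $X_g$ and the switch edges into disjoint paths as prescribed by (A1)--(A4), avoiding $Y_g$. If there are two clusters, the paths from $x_1,x_2,x_3$ visit their switches in the first cluster, cross one bridge each, and then visit their switches in the second. All $O(\xi N)$ connections are of the kind in (F3). By (R2) and Fact~\ref{f:robust}, they can be made greedily with paths of length at most $3/\gamma$. We obtain a linear forest $Q_i$ on $O(\xi N/\gamma)$ vertices.

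Call the tails of $Z_g\sm Y_g$ and the heads of $Z_g\sm X_g$ \emph{open} if $Q_i$ does not use them. By \eqref{e:bal}, every block has equally many open tails and heads. Consider the unused reserved edges between them. This graph has maximum degree at most $d/q+o(N)$ and average degree at least $d/q-O(N/(\alpha rq))$, by (R1) and (F1). By (R2) and Fact~\ref{f:robust}, it satisfies Lemma~\ref{l:match} with $\lambda=\gamma/6$ and $\eta=r^{-1/2}$.

Add to $Q_i$ a perfect matching of this graph in each block, and an auxiliary perfect matching from $Y_g$ to $X_g$. This gives a permutation of $Z_g$. For each block in turn, delete its matching. The cycles that used it break into paths from its open heads to its open tails, and Lemma~\ref{l:match} supplies a matching that joins these paths into one cycle. This operation only merges vertex sets of cycles.

At the end, all open vertices of a block lie on one cycle, and by (R1) this cycle meets $Y_g$. Since $Q_i$ is a forest, every cycle therefore uses an auxiliary edge. Deleting the auxiliary edges leaves the required forest $F_i$.

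\paragraph{Step 4: The crossing edges.}
Assign to each group its absorber and its source and sink edges. All vertices of $Z_g$ now have in- and outdegree $s_g$ in group $g$. The remaining edges must be assigned to allowed groups. The \emph{demand} of a copy $v^\pm$ in $g$ is $s_g$ minus its current degree in $g$. The demands of a copy always sum to the number of its unassigned edges.

The unassigned crossing edges have $\partial$-value $\partial E(D)-d\beta\in d\mathbb Z^k$. Put all rare edges into one group, and take the numbers given by Fact~\ref{f:target}. The $3d$ bridge edges in the absorbers, if there are any, form at most a $\xi$ proportion of their type. So (R5) lets us attain these numbers. Group $g$ then has $\partial$-value $(s_g/d)\partial E(D)$. Equivalently,
\begin{equation}\label{e:demand}
\text{in each block and each group, the tails and the heads have the same total demand.}
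\end{equation}
Assigning internal edges preserves \eqref{e:demand}. By (R5), the crossing in- and outdegrees of vertices of $W_g$ in group $g$ are at most $s_g-\gamma N/(3K)$.

\paragraph{Step 5: The exceptional vertices.}
Let $U$ consist of $U_0$, all the sets $X_g\cup Y_g$, and all vertices meeting at least $\sqrt\eps N$ crossing edges. Then $|U|\le9K\xi N$. Assign the remaining edges inside $U$ to arbitrary allowed groups. All demands stay nonnegative.

Consider a copy of a vertex of $U$. It has at least $\gamma N/2$ unassigned edges, all leading outside $U$. Create one slot for each unit of its demand. An edge is forbidden for the slots of at most $r$ groups, hence for at most $2N/q$ slots. A slot of group $g$ is forbidden for at most $|Z_g|\le2N/q$ edges. Hall's theorem therefore matches the edges to the slots. In this way we meet all demands in $U$. For $v\in W_g\sm U$, both demands in $g$ are now $d/K\pm10K\xi N$.

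\paragraph{Step 6: The other edges.}
The unassigned edges are internal and avoid $U$. Independently for each such edge $vw$, choose $i\in[r]$ as follows. If $vw$ is reserved for a group, let $i$ be the first coordinate of that group. Otherwise choose $i$ uniformly. Then colour $vw$ with a uniformly random allowed group $(i,j)$.

Fix $v\notin U$. The rule is invariant under permutations of the coordinates and of the values in each coordinate. The symmetries fixing $z(v)$ act transitively on the $r(q-1)$ groups with $v\in W_g$. By (R1), applying the rule to all outedges of $v$ would give each of these groups about $d/(r(q-1))$ edges in expectation. However, the absorber of $(i,z_i(v))$ has taken $d/K\pm1$ reserved outedges of $v$. Each would have contributed $1/(q-1)$ to every group $(i,j)$ with $j\ne z_i(v)$. So, up to $O(K\xi N)$, the expected outdegree in each of these groups is
\[
\frac d{r(q-1)}-\frac d{K(q-1)}=\frac dK.
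\]
The same holds for indegrees. With high probability, the differences between colour degrees and demands have absolute values summing to at most $\zeta N$ at every copy.

Let $\rho=\gamma K^{-1/\gamma}/20$, and give $v^\pm$ the list $\{g:v\in W_g\}$. Take two copies on the same side of a block, both with $g$ and $g'$ in their lists. By Fact~\ref{f:robust}, they are joined by at least $\gamma N^{\ell-1}/2$ paths of some length $\ell\le1/\gamma$ that use free edges and avoid $U\cup Z_g\cup Z_{g'}$. A free edge takes each allowed colour with probability at least $1/K$. So with high probability they are $4\rho$-linked by paths coloured alternately $g,g'$.

Mark the edges coloured in this step independently with probability $\sqrt\zeta$. With high probability each copy meets at most $2\sqrt\zeta N$ marked edges, and each block has at least $\zeta N^2$ marked edges of colour $g$ allowed in $g'$, for all $g\ne g'$. Recolour marked edges until, in each block, the number of edges of each colour equals the total demand in \eqref{e:demand}. The error at each copy is now at most $5\sqrt\zeta N$, and the pairs above are still $2\rho$-linked.

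In each block, apply Lemma~\ref{l:repair} with parameters $\rho$ and $\eta=5\sqrt\zeta$, taking $P$ to be the tails outside $U$. Condition (b) holds because each $Z_g$ is small. By Fact~\ref{f:robust}, the pairs of heads are still $\rho$-linked, so we can apply it again with $P$ the heads. All demands are then met.

\paragraph{Step 7: Completing the cycles.}
Let $\Gamma_g$ be group $g$ without its absorber. It satisfies (L1) and (L2) for $Y_g,W_g,X_g$ and $s_g$. Every common crossing type of $D$ has at least $M/(2K)$ edges in $\Gamma_g[W_g]$. Every internal type has at least $\alpha Ns_g/4-\eps N^2$. So the nodes are unchanged, and (L3) holds with $M/(2K)$ in place of $M$.

Lemma~\ref{l:forest} decomposes $\Gamma_g$ into $s_g$ linear forests. Pairing them with the forests of the absorber gives $1$-factors of $D$ all of whose cycles meet $X_g$. By Lemma~\ref{l:absorb}, group $g$ has a Hamilton decomposition. As the groups partition $E(D)$, so does $D$.
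\end{proof}

\subsection{Proof of Theorem~\ref{thm:di}}\label{sec:proofdi}

Suppose that $D$ has a frame and is $(m,M)$-separated, with $m<d$. Only rare edges leave a node. By regularity, each node therefore has equally many tails and heads, and at least $d-m$ of each. It follows that $R$ is \emph{Eulerian}, meaning that every node has equal in- and outdegree. So is the set of rare edges of any $1$-factor.

Note that the arcs of a cycle of $R$ have distinct tails and distinct heads in $D$. The next lemma removes such a cycle at the cost of one $1$-factor.

\begin{lemma}\label{l:extend}
Let $1/N\ll1/M\ll1/m,\gamma,\alpha$. Suppose that $D$ has a $(\gamma,\eps,B)$-frame and is $(m,M)$-separated. Let $F$ be
\begin{enumerate}[label=\textup{(\alph*)}]
\item a cycle of $R$; or
\item a union of two cycles of $R$ whose arcs all have distinct tails and distinct heads in $D$. In this case assume also that every node has fewer than $2d-M$ tails.
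\end{enumerate}
Then $D$ has a $1$-factor whose set of rare edges is $F$, and which contains at most half of the edges of each common type.
\end{lemma}
\begin{proof}
Consider the graph of common edges in one node, with tails $P$ and heads $Q$. It is $M$-edge-connected. Indeed, a cut that splits a block has at least $\gamma^2N/2$ edges by (F2), and any other cut contains all edges of some common type.

Let $P_0\subseteq P$ and $Q_0\subseteq Q$ be the copies used by $F$, and put $p=|P_0|=|Q_0|\le2$. Let $h=k^2+1$. We claim that the graph has an $h$-regular subgraph spanning $(P\sm P_0)\cup(Q\sm Q_0)$. Take $S\subseteq P\sm P_0$ and $Q_0\subseteq S'\subseteq Q$, and put $x=|S|-|S'|$. By Ore's theorem, we need $e(S,Q\sm S')\ge h(x+p)$. We may assume that $x+p>0$. Regularity gives
\[
e(S,Q\sm S')-e(P\sm S,S')=dx\pm m.
\]
This settles the case $x\ge1$. If $x=0$, then $p\ge1$, so $S\cup S'$ is a nonempty proper subset of the node. Hence $e(S,Q\sm S')\ge(M-m)/2\ge2h$.

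In the remaining case $x=-1$ and $p=2$, so (b) holds, and both $S$ and $Q\sm S'$ are nonempty. If $e(S,Q\sm S')<h$, then considering one vertex of each of these sets shows that $|S'|,|P\sm S|\ge d-m-h$. Thus $|P|\ge2(d-m-h)-1$, contrary to (b). This proves the claim.

Applying K\"onig's theorem in every node, we obtain $h$ different $1$-factors that contain $F$ and no other rare edge, and are otherwise edge-disjoint. For each common type, at most one of them contains more than half of its edges. So one of them is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:di}]
Apply Lemma~\ref{l:frame}, with $f$ chosen so that $\eps$ is small enough for Lemma~\ref{l:dec} with $\gamma/2$ in place of $\gamma$. Put $k_0=\lfloor2/\alpha\rfloor$. Choose integers $m_0<m_1<\dots<m_{k_0^2+1}$, each large in terms of its predecessor and all the pairs $(\gamma,\eps)$. Then choose $B$ and finally $C$ sufficiently large.

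Take a $(\gamma,\eps,B)$-frame of $D$. For some $i$, no type has size in $(m_i,m_{i+1}]$. So $D$ is $(m,M)$-separated with $m=k_0^2m_i$ and $M=m_{i+1}$. The number of nodes is at most
\begin{equation}\label{e:nodes}
N/(d-m)<2/\mu.
\end{equation}

For (ii), necessity is clear. Conversely, suppose that $D$ decomposes into $1$-factors with no cycle shorter than $2/\mu$. Split the rare edges of each factor into cycles of $R$. By \eqref{e:nodes} all of these are good, so Lemma~\ref{l:dec} applies.

For (i), delete good cycles from $R$ for as long as possible. This leaves an Eulerian subgraph $R_0$ all of whose cycles are bad. No cycle of $R_0$ has all its arcs of multiplicity at least $k$. Otherwise we could choose one arc from each parallel class in turn and obtain a good cycle: the edges chosen so far form fewer than $k$ paths in $D$, and at most one edge closes each path.

Now repeatedly take a cycle of $R_0$ and remove as many parallel copies of it as possible. Each round exhausts a parallel class, so $R_0$ decomposes into at most $k^3$ cycles. Remove these one at a time, each together with a $1$-factor given by Lemma~\ref{l:extend}(a). Throughout, the digraph has a $(\gamma/2,\eps,B/2)$-frame and is $(m,2^{-k^3}M)$-separated, with the same nodes. At the end its quotient decomposes into good cycles, and Lemma~\ref{l:dec} gives at least $d-k^3\ge d-C$ edge-disjoint Hamilton cycles.
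\end{proof}

\section{The oriented case}\label{sec:ori}

For Theorem~\ref{thm:main} we must remove all of $R_0$ with a single $1$-factor. By \eqref{e:nodes} there are at most five nodes, which allows us to describe $R_0$.

\subsection{Quotients with no good cycle}

Call a node \emph{special} if it contains both copies of some vertex.

\begin{lemma}\label{l:five}
Suppose that $D$ is oriented and that $R$ has at most five nodes. Let $R_0$ be a nonempty Eulerian subgraph of $R$ all of whose cycles are bad. If $R_0$ is not a single cycle, then $R$ has five nodes and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_0$ consists of two triangles whose arcs form vertex-disjoint triangles of $D$.
\item Every node is special.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $D$ is oriented, $R_0$ has no cycle of length one or two. Call an arc \emph{multiple} if another arc of $R_0$ is parallel to it. We begin with three observations.

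First, \emph{no arc of a triangle is multiple}. A triangle of $R_0$ is a triangle of $D$, and two edges of a triangle determine the third.

Second, \emph{at most one arc of a $4$-cycle is multiple}. A linear forest with at most three edges has at most one path of length at least two, so at most one edge of $D$ closes one of its paths. If two arcs were multiple, we could choose these two last and obtain a good cycle.

Third, \emph{some arc of every $5$-cycle is not multiple}. Otherwise, choose four of the arcs as above, so that they form a linear forest in $D$. Two choices $f,f'$ for the fifth must both close a cycle. So the forest consists of two disjoint paths $e_1e_2$ and $e_3e_4$, closed by $f$ and $f'$ respectively. If $e_1'$ is another arc parallel to $e_1$, then $\{e_1',e_2,e_3,e_4,f\}$ is a good cycle.

\paragraph{Case 1: $R_0$ has no triangle.}
Let $Q$ be a shortest cycle, and let $Q'$ be a cycle of $R_0-Q$. Every arc between nodes of $Q$ is parallel to an arc of $Q$. If $Q$ has length four, then $Q'$ has at most one node outside $Q$, so at least two arcs of $Q$ are multiple. If $Q$ has length five, then all its arcs are multiple. Both are impossible.

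\paragraph{Case 2: $R_0$ has a triangle $\Delta$.}
No other arc joins two nodes of $\Delta$. So every cycle of $R_0-\Delta$ uses two further nodes, which we call $4$ and $5$. Such a cycle is either a triangle or has the form $a\to5\to b\to4\to a$, where $a,b$ are nodes of $\Delta$.

Suppose that the second form occurs. By symmetry, we may assume that $\Delta$ is $a\to b\to c\to a$. Let its arc $a\to b$ be the edge $xy$. Then $\Delta$ and $a\to b\to4\to a$ are triangles $xyz$ and $xyz'$ of $D$. The node containing $y^+$ lies in $\{b,c\}\cap\{b,4\}$, so it is $b$. It follows that both copies of $x,y,z,z'$ lie in $a,b,c,4$ respectively.

Let $f,f'$ be the arcs $a\to5$ and $5\to b$. Each of $\{f,f',yz,zx\}$ and $\{f,f',yz',z'x\}$ contains a cycle of $D$. Since neither $f$ nor $f'$ is $xy$, each of these two cycles uses both $f$ and $f'$. They cannot both be triangles. Hence $f=xw$ and $f'=wy$ for some $w$. Both copies of $w$ lie in node $5$, and (ii) holds.

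Otherwise every cycle of $R_0-\Delta$ is a triangle using the unique arc between $4$ and $5$. So $R_0$ consists of two triangles with one common node $a$. If they are vertex-disjoint in $D$, then (i) holds. If they share a vertex $v$, then both copies of $v$ lie in $a$. For either triangle $vyz$ of $D$, the arc $vy$ leaves $a$ and the arc $zv$ enters $a$. So $yz$ is the arc between the other two nodes. One of these nodes contains both copies of $y$, and the other both copies of $z$. Again (ii) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $D$ have classes $V_1,V_2,V_3$, and put $N=3n$. Every set $S$ spans at most $|S|^2/3$ edges, so $D$ satisfies the hypothesis of Theorem~\ref{thm:di} with $\mu=1/3$. The second assertion of Theorem~\ref{thm:main} is Theorem~\ref{thm:di}(ii).

Take the frame, the constants $m,M$ and the subgraph $R_0$ from Section~\ref{sec:proofdi}. By \eqref{e:nodes} there are at most five nodes. If $R_0$ is empty, then Lemma~\ref{l:dec} gives a Hamilton decomposition, so assume that it is not.

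We claim that there cannot be five special nodes. Suppose that a node contains both copies of $v\in V_i$. Choose a common edge $vw$, say with $w\in V_j$, where $j\ne i$. Then $w^-$ lies in the same node. Both $v^-$ and $w^-$ have at least $d-m$ neighbours in this node. So the node has at least $d-m$ tails outside $V_i$, and at least $d-m$ tails outside $V_j$.

Five special nodes would thus give ten pairs consisting of a node and a class such that the node has at least $d-m$ tails outside the class. Some class would occur in four of these pairs, giving $2n\ge4(d-m)$. This contradicts $d\ge n/2+C$ and proves the claim.

By Lemma~\ref{l:five}, either $R_0$ is a cycle, or there are five nodes and $R_0$ forms two vertex-disjoint triangles of $D$. In the second case every node has at most
\[
N-4(d-m)\le2d-6C+4m<2d-M
\]
tails. In both cases Lemma~\ref{l:extend} gives a $1$-factor $\Phi$ whose set of rare edges is $R_0$. The digraph $D-\Phi$ has a $(\gamma/2,\eps,B/2)$-frame and is $(m,M/2)$-separated with the same nodes. Its quotient decomposes into good cycles. By Lemma~\ref{l:dec}, it decomposes into $d-1$ Hamilton cycles.
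\end{proof}

\section{Concluding remarks}\label{sec:end}

We have not determined the best constant $C$ in Theorem~\ref{thm:main}. Our proof needs $C$ to be large in two places: to supply bridges when the graph is nearly disconnected, and to exceed the constants $m$ and $M$.

\begin{question}
Does Theorem~\ref{thm:main} hold for all $d>n/2$ when $n$ is large?
\end{question}

When $\mu\ge2/5$ there are at most four nodes, so for oriented graphs Lemma~\ref{l:five} shows that $R_0$ is empty or a single cycle. The same proof therefore gives $d-1$ edge-disjoint Hamilton cycles in every $d$-regular oriented graph on $N$ vertices with $d\ge N/4+C$. It also does so for $r$-partite oriented graphs with $r\ge5$, classes of size $n$ and $d\ge(r-1)n/4+C(r)$. For general $\mu$ we lose up to $(4/\mu)^3$ cycles, and we have not tried to optimize this.

\begin{question}
Given $\mu$, what is the least $j$ such that, for large enough $C$, every digraph as in Theorem~\ref{thm:di} contains $d-j$ edge-disjoint Hamilton cycles?
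\end{question}

\end{document}
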